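# A short proof of global well-posedness for the Hauray–Nouri gyrokinetic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hauray and Nouri proved global existence, and short-time uniqueness and stability, for a diffusive gyrokinetic model with an electroneutrality closure. We give a short proof that uses only energy estimates and needs no estimate on the differentiated equation. It also gives more: uniqueness and Lipschitz stability hold for all time, under a weaker hypothesis on the datum.

## 1. Introduction

### The model

Fix $\nu,T>0$ and $\beta\ge0$. Give $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ total measure one. The model of [HN], for $f(t,x,u)$ with $x\in\mathbb T^2$ and $u>0$, is

$$
\partial_tf+(J^0_u\nabla_x\Phi)^\perp\cdot\nabla_xf=\beta u\partial_uf+2\beta f+\nu\Big(\Delta_xf+\frac1u\partial_u(u\partial_uf)\Big),
$$

$$
\Phi-\Phi*H_T=T(\rho-1),\qquad \rho=\int_0^\infty J^0_uf\;2\pi u\,du,\qquad H_T(y)=\frac{e^{-|y|^2/4T}}{2\pi^{3/2}\sqrt T\,|y|}.
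$$

Here $J^0_u$ is the average over circles of radius $u$. Its Fourier multiplier is the Bessel function $J_0(|k|u)$.

As in [HN], we write $u=|v|$ with $v\in\mathbb R^2$, and regard $f$ as a function on $X=\mathbb T^2\times\mathbb R^2$ that is radial in $v$. The system becomes

$$
\partial_tf+b[f]\cdot\nabla_xf=Lf,\qquad L=\nu\Delta_x+L_v,\qquad L_vf=\nu\Delta_vf+\beta\operatorname{div}_v(vf).\tag{1}
$$

The drift $b[g]$ is linear in $g$, has zero mean and zero divergence in $x$, and has Fourier coefficients

$$
\widehat{b[g]}(k,v)=\frac{iTk^\perp}{1-\widehat H_T(k)}\,J_0(|k||v|)\int_{\mathbb R^2}J_0(|k||v'|)\,\hat g(k,v')\,dv',\qquad k\ne0.\tag{2}
$$

The zero mode of the equation for $\Phi$ only says that $f$ has mass one, and it does not affect the drift. We therefore study (1)–(2) with no condition on sign or mass, and check separately that mass is conserved.

### Notation

Put $w=1+|v|^2$, $\nabla=(\nabla_x,\nabla_v)$, $\lambda=2\nu+\beta$, and $X_R=\mathbb T^2\times\{|v|<R\}$. Define

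$$
\|g\|_0^2=\int_X|g|^2,\qquad \|g\|^2=\int_X|g|^2w,\qquad N(g)^2=\int_{\mathbb R^2}\|g(\cdot,v)\|_{L^4_x}^2\,w\,dv .
$$

In [HN] these norms are written $\|\cdot\|_{2,2\pi u}$, $\|\cdot\|_{2,m}$ and $\|\cdot\|_{L^2_m(L^4)}$. Let $\mathcal H$ be the Hilbert space of real functions, radial in $v$, with $\|g\|<\infty$. Constants $C$ without a subscript depend only on $T$.

Call $h$ *admissible* on $[0,\tau]$ if $h:[0,\tau]\to\mathcal H$ is weakly continuous (hence bounded) and $\int_0^\tau\|\nabla h\|_0^2<\infty$. A *weak solution* is an admissible function that satisfies (1) in distributions. It is *global* if this holds for every $\tau$. The solutions of [HN] belong to this class, after modification on a null set of times.

### Previous results

The main result of Hauray and Nouri [HN, Theorems 1 and 2] has two parts.

* **Existence.** Every $f_0\in\mathcal H$ has a global weak solution $f$ satisfying energy bounds. Finiteness of $N(f)$ is propagated. Finiteness of $\|\nabla_xf\|$ is propagated up to a time $\tau^*$ that depends on $\|\nabla_xf_0\|$.
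* **Short-time uniqueness and stability.** If $\|\nabla_xf_0\|<\infty$, the solution is unique on $[0,\tau^*]$. If moreover $f_0^n\to f_0$ in $\mathcal H$ and $\sup_nN(f_0^n)<\infty$, then $\sup_{t\le\tau^*}\|f^n(t)-f(t)\|\to0$.

I know of no later proof or improvement. The well-posedness theorem of Giorgi and Hauray [GH] concerns a different, collisionless model with a Poisson coupling.

### The result

**Theorem.** *For every $f_0\in\mathcal H$ there is a global weak solution $f$ with $f(0)=f_0$ and the following properties for all $t\geq0$.*

**(a)** *The energy bounds hold:*

$$
\|f(t)\|_0^2+\nu\int_0^t\|\nabla f\|_0^2\le e^{2\beta t}\|f_0\|_0^2,
$$

$$
\|f(t)\|^2+\nu\int_0^t\|\nabla f\|^2\le\|f_0\|^2+2\lambda\|f_0\|_0^2\int_0^te^{2\beta s}ds .
$$

**(b)** *If $N(f_0)<\infty$, then $N(f(t))\le e^{\lambda t}N(f_0)$. Moreover, every weak solution $g$ on $[0,t]$, with any datum $g_0\in\mathcal H$, satisfies*

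$$
\|g(t)-f(t)\|^2+\frac\nu2\int_0^t\|\nabla(g-f)\|^2\le E\big(t,N(f_0)\big)\,\|g_0-f_0\|^2,\tag{3}
$$

*where $E(t,r)=\exp\big(2\lambda t+C\nu^{-4}e^{4\lambda t}r^4\big)$. In particular, $f$ is the only weak solution with datum $f_0$.*

**(c)** *If $\|\nabla_xf_0\|<\infty$, then $N(f_0)<\infty$, so (b) applies, and*

$$
\|\nabla_xf(t)\|^2+\frac\nu2\int_0^t\|\nabla\nabla_xf\|^2\le E\big(t,C\|\nabla_xf_0\|\big)\,\|\nabla_xf_0\|^2 .
$$

**(d)** *If $f_0\in L^1(X)$, as the unit-mass condition presupposes, then $\int_Xf(t)=\int_Xf_0$ and $\sup_{t\ge0}\|f(t)\|_0<\infty$.*

This contains both theorems of [HN], including the a priori estimates that form part of their Theorem 1. The improvements are these:

* The time $\tau^*$ is replaced by any finite time.
* Uniqueness requires no derivative of $f_0$.
* Stability is Lipschitz, and requires no bound on $N(f_0^n)$.

As in [HN], uniqueness for arbitrary data in $\mathcal H$ is not claimed.

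*A correction to the printed statement.* In the arXiv version of [HN], Theorem 1 omits the factor $e^{2\beta t}$ and the square on the right of the energy inequality. It also writes $L^2(\mathbb R^+;H^1)$ for $L^2_{\rm loc}([0,\infty);H^1)$. The form above agrees with the lemmas and proofs of that paper. The correction is necessary: for $\beta>0$ the Maxwellian $\frac{\beta}{2\pi\nu}e^{-\beta|v|^2/2\nu}$ is a stationary solution, unique by (b), and its dissipation integral grows linearly in $t$.

### The idea

The drift can be as large as $|v|^{-1/2}$ near $v=0$. The energy estimate for a difference of solutions therefore involves the singular moment

$$
K(f)=\int_{\mathbb R^2}\|f(\cdot,v)\|_{L^4_x}^2\,\frac{w}{|v|}\,dv,
$$

and it closes if $K(f)$ is square integrable in time. The main observation is that this holds **for every divergence-free drift**, with a bound independent of the drift. Indeed, $\|f(t,\cdot,v)\|_{L^4_x}$ is a subsolution of $\partial_t-L_v$, and its dissipation controls $K(f)$ by Hardy's inequality.

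The drift bound, the propagation of $N$, and Hardy's inequality all occur in [HN]. There, the dissipation in the estimate for $N$ is discarded, and Hardy's inequality is applied to $\nabla_xf$. That route needs a nonlinear estimate for $\nabla_xf$ with a blow-up time, two uses of the Moser–Trudinger inequality, logarithmic Jensen estimates, and Osgood's lemma. None of these is needed here. The bound on $\nabla_xf$ becomes a corollary of (3).

Besides elementary analysis, we use two textbook facts.

* **Ladyzhenskaya's inequality** [L]. If $\varphi\in H^1(\mathbb T^2)$ has mean zero, then $\|\varphi\|_{L^4}^2\le C\|\varphi\|_{L^2}\|\nabla\varphi\|_{L^2}\le C\|\nabla\varphi\|_{L^2}^2$.
* **The Aubin–Lions lemma** [S]. A sequence bounded in $L^2(0,\tau;H^1(X_R))$, with time derivatives bounded in $L^2(0,\tau;H^{-4}(X_R))$, is relatively compact in $L^2((0,\tau)\times X_R)$.

## 2. Three lemmas

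**Lemma 1 (the drift).** *For $f,g\in\mathcal H$, whenever the quantities on the right are finite,*

$$
\|b[g](\cdot,v)\|_{L^2_x}\le C|v|^{-1/2}\|g\|,\tag{4}
$$

$$
\|f\,b[g]\|^2\le C\,K(f)\,\|g\|\,\|\nabla_xg\|.\tag{5}
$$

*In particular, $b:\mathcal H\to L^2(X_R)$ is bounded for each $R$.*

*Proof.* The kernel $H_T$ is an even probability density on $\mathbb R^2$. Hence $\widehat H_T(k)<1$ for $k\neq0$, and $\widehat H_T(k)\to0$ as $|k|\to\infty$. It follows that $1-\widehat H_T$ has a positive lower bound on $\mathbb Z^2\setminus\{0\}$.

We also have the classical bound $|J_0(r)|\le Cr^{-1/2}$. For $r\le1$ it follows from $|J_0|\le1$. For $r\ge 1$, note that $y=\sqrt r\,J_0$ solves $y''+qy=0$ with $q=1+1/(4r^2)$ decreasing, so $y'^2+qy^2$ is nonincreasing.

The two Bessel factors in (2) thus cancel the factor $|k|$. Since $\int_{\mathbb R^2}\frac{dv}{|v|w}<\infty$, Cauchy–Schwarz gives

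$$
|\widehat{b[g]}(k,v)|^2\le\frac C{|v|}\Big(\int\frac{|\hat g(k,v')|}{|v'|^{1/2}}\,dv'\Big)^2\le\frac C{|v|}\int|\hat g(k,v')|^2\,w(v')\,dv' .
$$

Summing over $k$ proves (4). Since $b$ commutes with $x$-derivatives, (4) and Ladyzhenskaya's inequality give

$$
\|b[g](\cdot,v)\|_{L^4_x}^2\le C|v|^{-1}\|g\|\,\|\nabla_xg\|.
$$

Hölder's inequality in $x$ now gives (5). ∎

We will use the following integration by parts, for a weight $\phi=\phi(v)$:

$$
2\int h\,(Lh)\,\phi=-2\nu\int|\nabla h|^2\phi+\int h^2D\phi,\qquad D\phi=\nu\Delta_v\phi-\beta v\cdot\nabla_v\phi+2\beta\phi.\tag{6}
$$

Note that $D1=2\beta$ and $Dw=2\lambda$. Let $\mathcal S$ be the space of smooth functions on $X$ that decay rapidly in $v$ together with all their derivatives.

**Lemma 2 (the key estimate).** *Let $f\in C^1([0,\tau];\mathcal S)$ solve $\partial_tf+b\cdot\nabla_xf=Lf$, where $b(t,x,v)$ is smooth and divergence free in $x$. Then*

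$$
N(f(t))^4+\nu\int_0^tK(f)^2\le e^{4\lambda t}N(f(0))^4.\tag{7}
$$

*Proof.* Let $A(t,v)=\|f(t,\cdot,v)\|_{L^4_x}$. Where $A>0$, it is $C^1$ in $t$ and smooth in $v$. We first prove an inequality of Kato type there.

Fix $(t_0,v_0)$ with $0<t_0<\tau$ and $A(t_0,v_0)>0$, and put

$$
\ell(t,v)=A(t_0,v_0)^{-3}\int f(t_0,x,v_0)^3f(t,x,v)\,dx .
$$

By Hölder's inequality $\ell\le A$, with equality at $(t_0,v_0)$. At that point the first derivatives of $\ell$ and $A$ therefore agree, and $\Delta_v\ell\le\Delta_vA$. Hence, at that point,

$$
(\partial_t-L_v)A\le(\partial_t-L_v)\ell=A^{-3}\int f^3(\nu\Delta_xf-b\cdot\nabla_xf)\,dx=-3\nu A^{-3}\int f^2|\nabla_xf|^2dx\le0 .
$$

For $\varepsilon>0$, the function $a=(A-\varepsilon e^{2\beta t})_+$ is Lipschitz, with compact support in $\{A>0\}$. Since $(\partial_t-L_v)e^{2\beta t}=0$, we have $(\partial_t-L_v)(A-\varepsilon e^{2\beta t})\le0$ on that set. Multiply by $2aw$ and integrate by parts as in (6):

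$$
\frac d{dt}\|a\|^2+2\nu\|\nabla_va\|^2\le2\lambda\|a\|^2.\tag{8}
$$

Since $\operatorname{div}_v(wv/|v|)=w/|v|+2|v|$, another integration by parts gives Hardy's inequality

$$
K(a)\le\int a^2\operatorname{div}_v\Big(\frac{wv}{|v|}\Big)dv\le2\|a\|\,\|\nabla_va\| .
$$

Multiplying (8) by $2\|a\|^2$, we obtain

$$
\frac d{dt}\|a\|^4+\nu K(a)^2\le4\lambda\|a\|^4 .
$$

Apply Gronwall's lemma and let $\varepsilon\downarrow0$. Then $a\uparrow A$, and monotone convergence gives (7). ∎

The last lemma is the usual energy inequality for a square-integrable drift; compare [BCC]. We prove it for all admissible functions, so that uniqueness holds among all weak solutions.

**Lemma 3 (energy inequality).** *Let $b\in L^2((0,\tau)\times X_R)$ for every $R$, with $\operatorname{div}_xb=0$. Let $F$ be a vector field with $\int_0^\tau\|F\|^2<\infty$. If $h$ is admissible and*

$$
\partial_th+b\cdot\nabla_xh=Lh-\operatorname{div}_xF,
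$$

*then for all $t\le\tau$*

$$
\|h(t)\|^2+\nu\int_0^t\|\nabla h\|^2\le\|h(0)\|^2+\int_0^t\big(2\lambda\|h\|_0^2+\nu^{-1}\|F\|^2\big).\tag{9}
$$

*The same holds with $\|\cdot\|_0$ and $\beta$ in place of $\|\cdot\|$ and $\lambda$. In particular, if $F=0$, then $h$ satisfies the bounds (a).*

*Proof.* Write the equation as

$$
\partial_th=\nu\Delta h-\operatorname{div}_xF+G,\qquad G=\beta\operatorname{div}_v(vh)-b\cdot\nabla_xh\in L^1_{\rm loc}([0,\tau]\times X).
$$

Let $0\le\phi\in C_c^\infty(\mathbb R^2_v)$ and $\eta(s)=2M^2(1-\cos(s/M))$. Mollify the equation in $(x,v)$ and test it with $\eta'(h_\delta)\phi$, where $h_\delta$ is the mollification of $h$. Since $\eta'$ and $\eta''$ are bounded, we can let $\delta\to0$:

$$
\Big[\int\eta(h)\phi\Big]_0^t=\int_0^t\!\!\int\Big(-\nu\nabla h\cdot\nabla\big(\eta'(h)\phi\big)+\eta''(h)\,F\cdot\nabla_xh\,\phi+G\,\eta'(h)\phi\Big).
$$

The term containing $b$ vanishes. Indeed, for almost every $(t,v)$, the field $b$ is divergence free in $L^2(\mathbb T^2)$ and $\eta(h)\in H^1(\mathbb T^2)$, so $\int b\cdot\nabla_x\eta(h)\,dx=0$.

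Let $M\to\infty$ in the remaining terms. Dominated convergence applies because $|\eta(s)|\le s^2$, $|\eta'(s)|\le2|s|$ and $|\eta''|\le2$. As in (6), we get

$$
\Big[\int h^2\phi\Big]_0^t+2\nu\int_0^t\!\!\int|\nabla h|^2\phi=\int_0^t\!\!\int\big(h^2D\phi+2F\cdot\nabla_xh\,\phi\big).
$$

Now use $2F\cdot\nabla_xh\le\nu|\nabla h|^2+\nu^{-1}|F|^2$. Take $\phi=w\chi(v/R)$, where $0\le\chi\le1$ is a smooth cutoff equal to $1$ near $0$. Then $|D\phi|\le C_{\nu,\beta}\,w$ for $R\ge1$, and $D\phi\to2\lambda$ pointwise as $R\to\infty$. Fatou's lemma on the left and dominated convergence on the right give (9).

The choice $\phi=\chi(v/R)$ gives the unweighted version. When $F=0$, that version and Gronwall's lemma give the first bound in (a). Inserting this bound in (9) gives the second. ∎

## 3. Proof of the theorem

### Existence and (a)

We use a time delay, as in [CKN], so that only linear equations have to be solved.

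By cutoff and mollification, choose $f_{0,n}\in C_c^\infty(X)$, radial in $v$, converging to $f_0$ in $\mathcal H$. Choose them to converge also in the norms $N$ and $L^1$, whenever these are finite for $f_0$. Let $P_n$ be the projection onto the Fourier modes $|k|\le n$. Set $f_n(t)=f_{0,n}$ for $t\le0$, and solve

$$
\partial_tf_n+b_n\cdot\nabla_xf_n=Lf_n,\qquad b_n(t)=b\big[P_nf_n(t-1/n)\big].\tag{10}
$$

On each successive interval of length $1/n$, the drift is already known. By (2) it is radial in $v$, and all its $(x,v)$-derivatives are bounded and continuous in time. So (10) has a radial solution $f_n\in C^1([0,\infty);\mathcal S)$.

(To verify this standard fact, note that $e^{tL}$ is a Gaussian convolution followed by a dilation in $v$. On bounded time intervals, in each norm $\max_{|\alpha|\le j}\sup w^j|\partial^\alpha\cdot|$, the operators $e^{tL}$ and $e^{tL}\operatorname{div}_x$ are therefore $O(1)$ and $O(t^{-1/2})$. Picard iteration of Duhamel's formula converges in all these norms and preserves radial symmetry.)

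By Lemma 3, $f_n$ satisfies (a) with datum $f_{0,n}$. Fix $\tau$ and $R$. By (4), $b_n$ is bounded in $L^\infty(0,\tau;L^2(X_R))$, so $b_nf_n$ is bounded in $L^\infty(0,\tau;L^1(X_R))$. Since $H^4_0(X_R)\subset W^{1,\infty}$, the derivative

$$
\partial_tf_n=Lf_n-\operatorname{div}_x(b_nf_n)
$$

is bounded in $L^\infty(0,\tau;H^{-4}(X_R))$. By Aubin–Lions, Arzelà–Ascoli and a diagonal argument, a subsequence satisfies, for all $\tau$ and $R$,

$$
f_n\to f\ \text{ in }L^2((0,\tau)\times X_R),\qquad f_n(t)\rightharpoonup f(t)\ \text{ in }\mathcal H,\text{ uniformly for }t\in[0,\tau].
$$

It follows that $P_nf_n(t-1/n)\rightharpoonup f(t)$ in $\mathcal H$. By Lemma 1, $b_n(t)\rightharpoonup b[f(t)]$ in $L^2(X_R)$, with a bound uniform on $[0,\tau]$. Hence $b_nf_n\to b[f]f$ in distributions. The bounds (a) pass to the limit by weak lower semicontinuity, and $f$ is a global weak solution with datum $f_0$.

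### Proof of (b)

Lemma 2 applies to each $f_n$. The functionals $N$ and $K$ are convex, and lower semicontinuous on $\mathcal H$ by Fatou's lemma, so they are weakly lower semicontinuous. Using Fatou's lemma in time as well, we find that $f$ satisfies (7). This gives the bound on $N(f(t))$.

We conclude as in the classical uniqueness proof for the two-dimensional Navier–Stokes equations [LP]. The difference $h=g-f$ solves

$$
\partial_th+b[g]\cdot\nabla_xh=Lh-\operatorname{div}_xF,\qquad F=f\,b[h].
$$

By (5) and Young's inequality,

$$
\nu^{-1}\|F\|^2\le\frac\nu2\|\nabla h\|^2+C\nu^{-3}K(f)^2\|h\|^2 .
$$

The right side is integrable in time, by (7) and because Lemma 3 gives (a) for both $f$ and $g$. We may therefore apply Lemma 3 to $h$:

$$
\|h(t)\|^2+\frac\nu2\int_0^t\|\nabla h\|^2\le\|h(0)\|^2+\int_0^t\big(2\lambda+C\nu^{-3}K(f)^2\big)\|h\|^2 .
$$

By (7), $\int_0^tK(f)^2\le\nu^{-1}e^{4\lambda t}N(f_0)^4$. Gronwall's lemma gives (3).

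### Proof of (c)

Let $\bar f=\int f\,dx$. Ladyzhenskaya's inequality gives $N(f_0-\bar f_0)\le C\|\nabla_xf_0\|$. Since $N(\bar f_0)\le\|f_0\|$, we have $N(f_0)<\infty$.

We have $\partial_t\bar f=L\bar f$, $\nabla_x\bar f=0$ and $b[\bar f]=0$. So $f-\bar f$ is itself a weak solution. By uniqueness, it is the solution that (b) provides for the datum $f_0-\bar f_0$.

Its translates in $x$ are also weak solutions. Apply (3) to $f-\bar f$ and its translate by $se_j$. Their difference is $\delta_sf=f(\cdot+se_j)-f$, so

$$
\|\delta_sf(t)\|^2+\frac\nu2\int_0^t\|\nabla\delta_sf\|^2\le E\big(t,C\|\nabla_xf_0\|\big)\,s^2\|\partial_{x_j}f_0\|^2 .
$$

Divide by $s^2$, let $s\to0$, and sum over $j=1,2$.

### Proof of (d)

We use Nash's argument [N]. The smooth solutions of (10) satisfy $\partial_t|f_n|+\operatorname{div}_x(b_n|f_n|)\le L|f_n|$ in distributions. Integrating gives $\|f_n(t)\|_{L^1}\le\|f_{0,n}\|_{L^1}$.

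Splitting into high and low frequencies gives $\|g\|_0^2\le\varepsilon\|\nabla g\|_0^2+C_\varepsilon\|g\|_{L^1}^2$ for every $\varepsilon>0$. Taking $\varepsilon=2\nu/(2\beta+1)$ and using (6), we get

$$
\frac d{dt}\|f_n\|_0^2=2\beta\|f_n\|_0^2-2\nu\|\nabla f_n\|_0^2\le-\|f_n\|_0^2+C_{\nu,\beta}\|f_{0,n}\|_{L^1}^2 .
$$

Thus $f_n(t)$ is bounded in $L^1\cap L^2$, uniformly in $n$ and $t\ge0$. The same bounds hold for $f(t)$.

Finally, test (1) with $\chi_R=\chi(v/R)$:

$$
\Big[\int f\chi_R\Big]_0^t=\int_0^t\!\!\int f\,(\nu\Delta_v\chi_R-\beta v\cdot\nabla_v\chi_R).
$$

The right side tends to $0$ as $R\to\infty$, by dominated convergence. So mass is conserved. ∎
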